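\documentclass[11pt,letterpaper]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.5in]{geometry}
\usepackage{latexsym,amssymb,amsmath}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title[Fiber dimensions of biharmonic submersions]
{The optimal range of fiber dimensions for biharmonic Riemannian submersions
from manifolds with constant sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2025, Maeta and Shito (arXiv:2509.05939) proved that a biharmonic Riemannian
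submersion from a manifold with constant sectional curvature $c$ is harmonic if
the fibers have dimension one and the base has dimension at least two. We
determine how far the fiber dimension can be raised, without assuming
completeness. If $c<0$, the conclusion holds for every fiber dimension. If
$c>0$, it holds up to fiber dimension four, and it fails in fiber dimension
five: we construct a proper biharmonic Riemannian submersion from an open subset
of $\mathbb S^7$ to $\mathbb{CP}^1$. Thus the Riemannian submersion analogue of
the generalized Chen's conjecture for hyperbolic spaces is true for such bases,
while the local analogue of the BMO conjecture is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi:(M,g)\to(N,h)$ be a smooth map, with tension field
$\tau=\tr\nabla d\phi$. It is harmonic if $\tau=0$, and biharmonic if it is
critical for the bi-energy
\[
E_2(\phi)=\frac12\int_M|\tau|^2\,d\mu_g .
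\]
By Jiang's formula \cite{J}, the latter means that
\[
\tau_2=\Delta^\phi\tau-\tr R^N(d\phi,\tau)d\phi=0,
\qquad \Delta^\phi=\tr(\nabla^\phi)^2 .
\]
A biharmonic map which is not harmonic is called proper.

Three conjectures have guided the study of biharmonic submanifolds of space
forms. Chen's conjecture \cite{C} and the hyperbolic case of its generalization
\cite{CMO} predict that they are minimal in Euclidean and hyperbolic spaces. The
BMO conjecture \cite{BMO} predicts that they have constant mean curvature in
spheres. See \cite{FHY,FHY2} for recent progress.

The corresponding questions for submersions concern a Riemannian submersion
\[
\phi:(M^{n+k}(c),g)\longrightarrow(N^n,h),\qquad k\ge1,
\]
where $M^{n+k}(c)$ has constant sectional curvature $c$ and need not be
complete. In 2011, Wang and Ou \cite{WO} proved that biharmonicity implies
harmonicity when $(n,k)=(2,1)$. In 2025, Maeta and Shito \cite{MS} extended this
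to $k=1$ and all $n\ge2$, and they later treated the equation
$\tau_2=\lambda\tau$ for $k=1$ \cite{MS2}.

For arbitrary $k$, Maeta \cite{M} has recently shown that there is no proper
biharmonic Riemannian submersion from a \emph{complete} space form with $c\ge0$.
His proof rests on the global classification of the metric fibrations of spheres
and Euclidean spaces. He also records proper examples with $n=1$, due to Caddeo
\cite{Ca} for $k=2$ and every $c$, and to Usula \cite{U} on $\mathbb H^2$. These
results leave open the case $n\ge2$, $k\ge2$ for $c<0$, even when $M$ is
complete, and the local problem in the same range for $c>0$.

We prove the following theorem.

\begin{theorem}\label{main}
Let $n\ge2$ and $k\ge1$, and let $\phi:(M^{n+k}(c),g)\to(N^n,h)$ be a Riemannian
submersion.
\begin{enumerate}
\item If $c<0$, then $\phi$ is not biharmonic.
\item If $c>0$ and $k\le4$, then $\phi$ is biharmonic if and only if it is
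harmonic.
\end{enumerate}
\end{theorem}

The bound in (2) cannot be improved.

\begin{theorem}\label{examples}
For $l\in\{2,3,4,6\}$ there is a proper biharmonic Riemannian submersion from an
open subset of $\mathbb S^{4l-1}$ to $\mathbb{CP}^{l-1}$. Its fibers have
dimension $2l+1$, and $|\tau|$ is not constant. For $l=2$ it is the map
\[
\{(x,y,\zeta)\in\mathbb S^7\subset\mathbb R^3\times\mathbb R^3\times\mathbb C:
\ x\ne0,\ y\neq0\}\longrightarrow\mathbb{CP}^1,\qquad
(x,y,\zeta)\longmapsto[\,|x|+i|y|:\zeta\,].
\]
\end{theorem}

\begin{remark}
For $c=0$ and any $k\ge2$, the map $(x,y,y')\mapsto(|x|,y)$ on
$(\mathbb R^3\setminus\{0\})\times\mathbb R^{n-1}\times\mathbb R^{k-2}$ is proper
biharmonic, since $\tau=(2/|x|,0)$ is harmonic (cf.\ \cite{Ca,GO}). Hence, for
bases of dimension at least two, the optimal initial range of fiber dimensions is
now known for every $c$:
\begin{center}
\begin{tabular}{ccc}
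\toprule
curvature & biharmonic implies harmonic & first failure\\
\midrule
$c<0$ & every $k$ (Theorem \ref{main}) & none\\
$c=0$ & $k=1$ \cite{MS} & $k=2$\\
$c>0$ & $k\le4$ (Theorem \ref{main}) & $k=5$ (Theorem \ref{examples})\\
\bottomrule
\end{tabular}
\end{center}
We do not classify the proper examples. For $c>0$, we also do not decide which
fiber dimensions other than $5,7,9,13$ occur.
\end{remark}

The proof of Theorem \ref{main} does not use the results of \cite{WO,MS} or the
method of integrability data. It has four steps.

\medskip
\noindent\textbf{Step 1: Continuation along horizontal geodesics.}
Using holonomy Jacobi fields \cite{GW}, we write both metrics in polar
coordinates around a fiber. They are rational functions of $z=e^{-2\sqrt{-c}\,r}$.
So the biharmonic equation continues to all complex $z$, however small $M$ is.

\medskip
\noindent\textbf{Step 2: The equation at infinity (Lemmas \ref{lem:inv} and
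\ref{lem:inf}).}
Let $a\le k$ be the order of the pole at $z=0$ of the squared volume element of
the fibers. The leading term of $\tau_2$ at $z=0$ excludes $a=k$, and shows that
$a=k-1>0$ forces $k=n+3$. For $c<0$ we always have $a=k$. Expansions at infinity
were used for maps between conformally compact manifolds in \cite{U}. Here no such
structure is assumed, and for $c>0$ the point $z=0$ is not real.

\medskip
\noindent\textbf{Step 3: Closedness of the mean curvature form (Lemma
\ref{lem:closed}).}
A basic mean curvature form on a compact manifold is closed, by a theorem of
Kamber and Tondeur (see \cite{T}). We prove a local substitute for $c>0$. It
relies on showing that the horizontal distribution is algebraic; for an
algebraicity theorem for global foliations of spheres, see \cite{LR}.

\medskip
\noindent\textbf{Step 4: Exclusion of $a=1,2$ (Lemmas \ref{lem:real} and
\ref{lem:a3}).}
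For $c>0$ we examine the equation at the real and complex zeros of the volume
element of the fibers, and obtain $a\ge3$. With Step 2 this gives $k\ge5$.

\section{Preliminaries}

After scaling and restriction, $c=\pm1$ and $M$ is an open subset of
$\mathbb S^m\subset\mathbb R^{m+1}$ or of the hyperboloid
$\mathbb H^m\subset\mathbb R^{m,1}$, where $m=n+k$. We identify functions on $N$
with their pullbacks, and horizontal vectors with their projections. For
horizontal $X,Y$ and vertical $V$, put
\[
S_XV=(\nabla_VX)^{\cV},\qquad A_XY=(\nabla_XY)^{\cV},\qquad
\theta(X)=h(\tau,X)=\tr S_X .
\]
The operator $S_X$ is symmetric, $A_X:\cH\to\cV$ is O'Neill's tensor \cite{ON},
and $A_X^*$ denotes its adjoint.

For a function $f$ and a vector field $Y$ on $N$, we have
\begin{equation}\label{basic}
\tau f=\Delta_Mf-\Delta_Nf,\qquad
\Delta^\phi Y=\Delta_NY+\nabla_\tau Y,\qquad
\tau_2=\Delta^\phi\tau+\Ric^N\tau .
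\end{equation}
Expanding $\Delta_Mh(\tau,\nabla f)$ and using
$\Delta_N\nabla f=\nabla\Delta_Nf+\Ric^N\nabla f$, we obtain
\begin{equation}\label{tau2}
\tau_2f=\Delta_M(\tau f)-\tau(\Delta_Nf)-\langle\nabla^2f,E\rangle .
\end{equation}
Here $\nabla^2 f$ is the Hessian on $N$, and $E$ is the symmetric form on $\cH$
given by $E(X,X)=2h(\nabla^\phi_X\tau,X)+\theta(X)^2$.

Put $\epsilon=1$ if $c=-1$ and $\epsilon=i$ if $c=1$, and let
\[
\cs r=\cosh\epsilon r,\qquad \sn r=\epsilon^{-1}\sinh\epsilon r,\qquad
z=e^{-2\epsilon r}.
\]
Let $\gamma$ be the geodesic with unit horizontal initial vector $X$. The
vertical spaces along $\gamma$ are spanned by the holonomy Jacobi fields
\cite{GW}
\begin{equation}\label{hol}
J(r)=R_X(r)V-\sn r\,A_X^*V,\qquad R_X(r)=\cs r+\sn r\,S_X,\qquad
V\in\cV_{\gamma(0)} .
\end{equation}
Their Gram determinant is
\[
D_X(r)=\det\bigl(R_X(r)^2+\sn^2r\,A_XA_X^*\bigr).
\]
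It is a linear combination of $z^{-k},\dots,z^k$, and
\begin{equation}\label{D}
D_{\dot\gamma(t)}(r)=\frac{D_X(r+t)}{D_X(t)},\qquad
\theta(\dot\gamma)=\frac{D_X'}{2D_X},\qquad
E(X,X)=4\bigl(D_X^{1/4}\bigr)''(0).
\end{equation}
A real number $r_0$ is a zero of $D_X$ if and only if
$\ker R_X(r_0)\cap\ker A_X^*\ne0$.

\begin{lemma}\label{lem:riccati}
Let $c=1$ and $r_0\in\mathbb R$. If $\ker R_{\dot\gamma(t)}(r_0-t)$ has constant
dimension for $t$ in an open interval, then it is contained in
$\ker A^*_{\dot\gamma(t)}$ for these $t$.
\end{lemma}

\begin{proof}
We may assume that the kernel is nonzero. Write $S=S_{\dot\gamma}$ and
$A=A_{\dot\gamma}$. Holonomy fields satisfy $J'=SJ-A^*J$ and $J''=-J$. Taking
vertical parts gives $S'=-S^2+AA^*-1$. Let $V(t)$ be a smooth section of the
kernel. Differentiating $(S+\cot(r_0-t))V=0$ and pairing with $V$ yields
$|A^*V|^2=0$.
\end{proof}

We now introduce polar coordinates around a small piece $F$ of the fiber over
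$o\in N$. A unit vector $w\in T_oN$ is identified with its horizontal lift along
$F$, and $(x,w,r)$ denotes the point $\cs r\,x+\sn r\,w$, where $x\in F$. Then
$\phi(x,w,r)=\exp_o(rw)$. Abbreviate $R=R_w(r)$, $A=A_w$ and $D=D_w(r)$, all
evaluated at $x$. By \eqref{hol},
\[
g=dr^2+|R\,dx|^2+\sn^2r\,|dw-A^*dx|^2 .
\]
Hence the dual metrics are
\begin{align}
g^{-1}(df,df)&=f_r^2+\sn^{-2}r\,|d_wf|^2+|R^{-1}(d_xf+A\,d_wf)|^2,\label{g}\\
h^{-1}(df,df)&=f_r^2+\sn^{-2}r\,|d_wf|^2+|R^{-1}A\,d_wf|^2,\label{h}
\end{align}
and the volume densities relative to $dx\,dw\,dr$ and $dw\,dr$ are
\begin{equation}\label{vol}
\sqrt{\det g}=\sn^{n-1}r\,\det R,\qquad
\sqrt{\det h}=\sn^{n-1}r\,\det R\,/\sqrt D .
\end{equation}
In particular $\tau r=D'/2D$. The expression \eqref{h} does not depend on $x$.

The coefficients of $g$ and $h$ are rational in $z$ and smooth in $(x,w)$, and
$\partial_r=-2\epsilon z\partial_z$. The components of $\tau$ and $\tau_2$ are
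therefore rational in $z$. If $\tau_2$ vanishes for small $r>0$, then it vanishes
identically in $z$. The tensor identities above remain valid for the continued
metrics, extended complex bilinearly. We use this throughout.

\section{Supporting Lemmas and Proof of the Main Theorem}

We assume $n\ge2$ from now on. Since
\begin{equation}\label{R}
2\epsilon z^{1/2}R_X=(\epsilon+S_X)+z(\epsilon-S_X),
\end{equation}
an expansion at $z=0$ requires $\epsilon+S_X$ to be invertible. For $c=1$ this
always holds, because $S_X$ has real eigenvalues. The first lemma deals with
$c=-1$.

\begin{lemma}\label{lem:inv}
If $c=-1$, then $1+S_X$ is invertible for some unit horizontal vector $X$.
\end{lemma}

\begin{proof}
On the unit normal bundle of a fiber, consider the maps $\ell_\pm(x,X)=x\pm X$
into the light cone of $\mathbb R^{m,1}$. In the splitting given by the normal
connection,
\[
d\ell_\pm(V,Y)=(1\pm S_X)V\pm Y .
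\]
Thus $\ker d\ell_+\cap\ker d\ell_-=0$. Suppose that the lemma is false. Since
$S_{-X}=-S_X$, both kernels are then nonzero everywhere.

Restrict to an open set on which $\ker d\ell_+$ has constant dimension $q$. The
image of $\ell_+$ is locally a spacelike submanifold
$\Sigma\subset\mathbb R^{m,1}$ of codimension $q+2$. Both $\ell_+$ and $\ell_-$
are normal to $\Sigma$, and $\langle\ell_+,\ell_-\rangle=-2$. Let $L_\nu$ be the
Weingarten map of $\Sigma$ in a normal direction $\nu$, with the sign chosen so
that $L_{\ell_+}=I$. Then $L_{\ell_-}\circ d\ell_+$ is the tangential part of
$d\ell_-$. So $L_{\ell_-}$ annihilates the nonzero space $d\ell_+(\ker d\ell_-)$.

Fix $\ell\in\Sigma$. The null normal vectors $\nu$ at $\ell$ with
$\langle\ell,\nu\rangle=-2$ are
\[
\nu=\nu_0+2y+|y|^2\ell,
\]
where $\nu_0$ is one of them and $y$ ranges over the $q$-dimensional space of
normal vectors orthogonal to $\ell$ and $\nu_0$. The $q$-dimensional level set
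$\{\ell_+=\ell\}$ is immersed by $\ell_-$ into this paraboloid, so its image is
open. Hence the polynomial $\det(L_{\nu_0}+2L_y+|y|^2I)$ vanishes identically in
$y$. This is impossible, since its leading term is $|y|^{2\dim\Sigma}$.
\end{proof}

Consider the unit horizontal vectors $X$ for which $\epsilon+S_X$ is invertible.
Let $a$ be the largest order of the pole of $D_X$ at $z=0$ among them, and let
$\cU$ be the open set on which this order is attained. Put
\[
p=k-a,\qquad \Lambda=n-1+p .
\]
If $c=-1$, then $a=k$, because the coefficient of $z^{-k}$ is
$4^{-k}\det((1+S_X)^2+A_XA_X^*)>0$. If $c=1$, then $D_X$ is real on $|z|=1$, so it
is a trigonometric polynomial of degree at most $a$ in $2r$. By \eqref{D}, we have
$a\ge1$ unless $\phi$ is harmonic. We shall shrink $\cU$ and $M$ freely, and we
use polar coordinates with $(x,w)\in\cU$.

Call a function regular if it is smooth in $(x,w)$ and holomorphic in $z$ near
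$0$. Write $O(z^j)$ for $z^j$ times a regular function, or times a tensor or
differential operator with regular coefficients in the coordinates $(x,w,r)$.
From \eqref{g}--\eqref{R} we get
\begin{equation}\label{kappa}
g^{-1}=\partial_r^2+O(z),\qquad h^{-1}=\partial_r^2+z\kappa,
\end{equation}
where $\kappa$ is a regular symmetric tensor in the $w$-variables, and
$\det\kappa$ has a zero of order exactly $p$ at $z=0$. Consequently
\begin{equation}\label{exp}
\begin{aligned}
\Delta_M&=\partial_r^2+\epsilon(m-1)\partial_r+O(z),\\
\Delta_N&=\partial_r^2+\epsilon\Lambda\,\partial_r+O(z),\\
\tau&=\epsilon a\,\partial_r+O(z).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:inf}
Suppose that $\phi$ is biharmonic and $a\ge1$. Then $p\ne0$. If $p=1$, then
$k=n+3$.
\end{lemma}

\begin{proof}
Suppose that $p\le1$. Completing squares, we find a regular complex frame in the
$w$-variables, independent of $x$, such that
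\[
\kappa=\sum_{i=1}^{n-1}Z_i^2\quad(p=0),\qquad
\kappa=\sum_{i=1}^{n-2}Z_i^2+zZ_*^2\quad(p=1).
\]
Then $e_0=\partial_r$, $e_i=z^{1/2}Z_i$ and, if $p=1$, $e_*=zZ_*$ form an
orthonormal frame for $h$. All components in this frame that occur below are
holomorphic in $z^{1/2}$. We write $\equiv$ for equality of components at $z=0$.

We treat $p=1$ first. For some skew-symmetric matrix $b=(b_{ij}(w))$,
\[
[e_0,e_i]\equiv-\epsilon e_i,\quad [e_0,e_*]\equiv-2\epsilon e_*,\quad
[e_i,e_j]\equiv b_{ij}e_*,\quad [e_i,e_*]\equiv0 .
\]
The Koszul formula gives $\nabla_{e_0}e_\alpha\equiv0$ for all $\alpha$, and
\begin{gather*}
\nabla_{e_i}e_0\equiv\epsilon e_i,\qquad
\nabla_{e_*}e_0\equiv2\epsilon e_*,\qquad
\nabla_{e_*}e_*\equiv-2\epsilon e_0,\\
\nabla_{e_i}e_j\equiv-\epsilon\delta_{ij}e_0+\tfrac12b_{ij}e_*,\qquad
\nabla_{e_i}e_*\equiv\nabla_{e_*}e_i\equiv-\tfrac12\sum_jb_{ij}e_j .
\end{gather*}
The derivatives of the connection coefficients along the frame vanish at $z=0$.
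With $|b|^2=\sum b_{ij}^2$, it follows that
\begin{gather*}
\Delta_Ne_0\equiv\Ric^Ne_0\equiv-\epsilon^2(n+2)e_0,\\
\Delta_Ne_*\equiv-\bigl(\tfrac14|b|^2+4\epsilon^2\bigr)e_*,\qquad
\Ric^Ne_*\equiv\bigl(\tfrac14|b|^2-2n\epsilon^2\bigr)e_* .
\end{gather*}
Thus $\Delta_N+\Ric^N$ multiplies both $e_0$ and $e_*$ by $-2\epsilon^2(n+2)$ at
$z=0$.

By \eqref{exp}, $\tau=\sum\tau^\alpha e_\alpha\equiv\epsilon ae_0+\eta e_*$ for
some function $\eta(x,w)$, and $\Delta_M\tau^\alpha\equiv0$. The horizontal lift
$\tilde e_\alpha$ of $e_\alpha$ is obtained by applying $g^{-1}$ to the dual
coframe. So \eqref{kappa} gives $\tilde e_0=\partial_r$, $\tilde e_i=O(z^{1/2})$,
and $\tilde e_*=\xi+O(z)$ for some vector field $\xi$ in the variables $(x,w)$. By
\eqref{basic},
\begin{align*}
\tau_2&=\sum_\alpha(\Delta_M\tau^\alpha)e_\alpha
+2\sum_{\alpha,\beta}\tilde e_\beta(\tau^\alpha)\nabla_{e_\beta}e_\alpha
+\sum_\alpha\tau^\alpha(\Delta_N+\Ric^N+\nabla_\tau)e_\alpha\\
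&\equiv-2\epsilon\bigl(2\xi(\eta)+\eta^2+\epsilon^2(n+2)a\bigr)e_0
+2\epsilon^2(a-n-2)\eta\,e_* .
\end{align*}
The first component shows that $\eta$ is not identically zero. The second then
gives $a=n+2$, that is, $k=n+3$.

If $p=0$, the same computation without $e_*$ gives
$\Delta_Ne_0\equiv\Ric^Ne_0\equiv-\epsilon^2(n-1)e_0$. Hence
\begin{equation}\label{p0}
\tau\equiv\epsilon k\,e_0,\qquad \tau_2\equiv2(n-1)c\,\tau,
\end{equation}
which contradicts $\tau_2=0$.
\end{proof}

The remaining lemmas concern $c=1$. The next one does not involve biharmonicity.
We put $|S|^2=\sum_i\tr S_{X_i}^2$, where $\{X_i\}$ is an orthonormal basis of
$\cH$.

\begin{lemma}\label{lem:closed}
Let $c=1$. Suppose that $\theta$ and $|S|^2$ are pullbacks from $N$. Suppose also
that at each point of $M$ there is a horizontal $X$ such that no eigenvector of
$S_X$ lies in $\ker A_X^*$. Then $d\theta=0$ on a nonempty open subset of
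$\phi(M)$.
\end{lemma}

\begin{proof}
We regard $\cH_x$ as an orthogonal projection of $\mathbb R^{m+1}$. We first show
that $x\mapsto\cH_x$ is a Nash map, that is, real analytic and algebraic, on some
open set. For small $y\in\mathbb R^{m+1}$, consider the local diffeomorphism
\[
f_y(x)=\frac{x+\cH_xy}{|x+\cH_xy|}.
\]
By \eqref{hol}, the vertical space at $f_y(x)$ is
$\{V+S_XV-A_X^*V:V\in\cV_x\}$, where $X=\cH_xy$. So $\cH_{f_y(x)}$ is a Nash
function of $y$ and the $1$-jet of $\cH$ at $x$. By the chain rule, the $j$-jet
of $\cH$ at $f_y(x)$ is a Nash function of $y$ and the $(j+1)$-jet at $x$. Fix
$x_0\in M$. It follows that
\[
\Psi_j(y_1,\dots,y_j)=f_{y_j}\circ\dots\circ f_{y_1}(x_0)
\qquad\text{and}\qquad \cH\circ\Psi_j
\]
are Nash maps near the origin.

The generic rank of $\Psi_j$ is nondecreasing in $j$, so we can choose $j$ such
that $\Psi_j$ and $\Psi_{j+1}$ have the same generic rank. Near a small generic
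parameter $\mathbf y$, the image of $\Psi_j$ is a submanifold $\Sigma$. By the
constant rank theorem, $\Sigma$ is also the image of $\Psi_{j+1}$ near
$(\mathbf y,0)$. Thus $\Sigma$ contains the short horizontal geodesics issuing
from its points, and $\cH\subset T\Sigma$.

In polar coordinates around a fiber through $x\in\Sigma$, we therefore have
$\Sigma=(\Sigma\cap F)\times\{(w,r)\}$. By \eqref{g}, the horizontal vectors at
$(x,w,r)$ have $x$-components $R^{-2}A_wY$, $Y\perp w$. Expanding in $r$, we see
that $T_x(\Sigma\cap F)$ contains $S_w^iA_wY$ for all $i\ge0$. By hypothesis these
vectors span $\cV_x$ for a suitable $w$. Hence $\Sigma$ is open, and composing
with a local Nash section of $\Psi_j$ shows that $\cH$ is Nash. After restriction,
$\phi$, $h$, $\theta$ and $|S|^2$ are real analytic.

Let $\widehat M$ be the manifold of all germs obtained by continuing $\cH$
analytically along paths in $\mathbb S^m$. Each matrix entry of these germs
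satisfies a fixed nontrivial polynomial equation. So the local diffeomorphism
$\widehat M\to\mathbb S^m$ has fibers of bounded cardinality, and $\widehat M$ has
finite volume.

Choose a small convex ball $B\subset\phi(M)$ with $|S|\tan(\diam B)<1$ on $B$.
Consider germs $\psi$, at points $x\in\widehat M$, of analytic Riemannian
submersions into $B$. Call $\psi$ admissible if its horizontal distribution is
$\cH$, and its $\theta$ and $|S|^2$ are the pullbacks of those on $B$. An
admissible germ can be continued along the horizontal lift of any geodesic segment
in $B$ that starts at $o=\psi(x)$. Indeed, $R$ is invertible for $r\le\diam B$, so
the formula $\psi(x',w,r)=\exp_o(rw)$ defines the continuation. It is admissible
by the identity theorem.

Suppose that $d\theta\neq0$ at the center of $B$. Then there are $\delta>0$ and a
nonempty bounded open set $O\subset TB\oplus TB$ with the following property. For
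$(Y_1,Y_2)\in O$ based at $o$, the geodesic triangle with vertices $o$,
$\exp_oY_1$, $\exp_oY_2$ lies in a convex ball $B_\delta(o)\subset B$, and the
integral of $\theta$ around it exceeds a fixed positive constant.

Let $\Omega$ be the set of pairs of horizontal vectors over $\widehat M$ that some
admissible germ maps into $O$. It is open and has finite positive volume. Given
$(x,Y_1,Y_2)\in\Omega$ and such a germ $\psi$, continue $\psi$ around the lifted
triangle to a germ $\psi'$ at $x'$. Define
\[
T(x,Y_1,Y_2)=(x',Y_1',Y_2'),\qquad d\psi'(Y_i')=d\psi(Y_i).
\]
This does not depend on $\psi$. Indeed, two choices differ by the germ of an
analytic isometry of $B$, which extends to the balls of radius $\delta$ by means
of the exponential maps, and so matches the two triangles. Running through the
triangle backwards gives an inverse, so $T$ is a diffeomorphism of $\Omega$.

Locally $T$ covers the identity of $O$ and acts on the fibers by holonomy. By
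\eqref{D}, its Jacobian is $\exp\oint\theta>1$. This contradicts the finiteness
of the volume of $\Omega$. The same applies to every smaller ball in $B$, so
$d\theta=0$ on $B$.
\end{proof}

For $c=1$ and $X\in\cU$, the polynomial $z^aD_X$ has $2a$ nonzero roots. They are
symmetric under $z\mapsto1/\bar z$, and real values of $r$ correspond to $|z|=1$.
After shrinking $\cU$, the roots are smooth functions of $X$ with constant
multiplicities. By the symmetry, each lies either always or never on the unit
circle.

\begin{lemma}\label{lem:real}
Let $c=1$. If $\phi$ is biharmonic and $a\in\{1,2\}$, then $D_X$ has no real zero
for $X\in\cU$.
\end{lemma}

\begin{proof}
Let $r_0(X)$ be a real zero. Since $D_X(0)=1$, we have $\sin r_0\ne0$. We may
assume that $\ker R_X(r_0)$ has constant dimension $q\ge1$ on $\cU$. Let $\Pi$ be
the orthogonal projection onto it. By \eqref{D},
$r_0(\dot\gamma(t))=r_0(X)-t$, so Lemma \ref{lem:riccati} gives $\Pi A=0$.

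Put $s=r-r_0(x,w)$. On the range of $\Pi$ we have $R=-\sin s/\sin r_0$, and on its
orthogonal complement $R$ is invertible near $s=0$. Hence
\begin{equation}\label{split}
g^{-1}(df,df)=\frac{\sin^2r_0}{\sin^2s}\,|\Pi\,d_xf|^2+g_1(df,df),
\end{equation}
where $g_1$ is smooth near $s=0$ and $g_1(df,df)\ge f_r^2$. Moreover,
$\sqrt{\det g}$ and $D$ vanish at $s=0$ to orders exactly $q$ and $2q$. The metric
$h$ and the horizontal lifts of vector fields are smooth there. It follows that
$\tau$ has at most a simple pole at $s=0$, that $E$ has at most a double pole,
and that $\tau r-q/s$ is smooth. So \eqref{tau2} gives
\[
0=\tau_2r=\Delta_M(\tau r)+O(s^{-2}).
\]

Suppose that $q=1$, and let $V$ be a unit field spanning the range of $\Pi$. The
coefficient of $s^{-5}$ in $\Delta_M(\tau r)$ is $3\sin^2r_0\,(Vr_0)^2$. Thus
$Vr_0=0$ identically. The part of $\Delta_M$ coming from the first term of
\eqref{split} then annihilates $1/s$ and maps smooth functions to $O(s^{-2})$. So
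the coefficient of $s^{-3}$ is $g_1(ds,ds)\ge1$, a contradiction.

Therefore $q\ge2$. Since $2q\le2a\le4$, we obtain
\[
D_X(r)=\frac{\sin^4(r-r_0)}{\sin^4r_0}.
\]
By \eqref{D}, $E(X,X)=-4$ on $\cU$. Hence $E=-4h$ on an open subset of $M$. Now
\eqref{tau2} and \eqref{exp} give
\[
\tau_2r=\Delta_M(\tau r)-\tau(\Delta_Nr)+4\Delta_Nr=4\epsilon\Lambda+O(z).
\]
This is not zero, because $\Lambda\ge n-1\ge1$.
\end{proof}

\begin{lemma}\label{lem:a3}
Let $c=1$. If $\phi$ is proper biharmonic, then $a\ge3$.
\end{lemma}

\begin{proof}
Suppose that $a\in\{1,2\}$. After shrinking, $\tau$ vanishes nowhere, $\cU$
projects onto $M$, and by Lemma \ref{lem:real} the functions $D_X$, $X\in\cU$,
have no real zeros.

By \eqref{h}, the following rational function of $t=\cot r$ does not depend on
$x\in F$:
\[
\det\bigl(I+A_w^*(t+S_w)^{-2}A_w\bigr)
=\frac{\det\bigl((t+S_w)^2+A_wA_w^*\bigr)}{\det(t+S_w)^2}.
\]
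The numerator has no real root, and the denominator has only real roots. Both are
monic, so both are independent of $x$. Hence $\tr S_w$ and $\tr S_w^2$ are
independent of $x$ for an open set of $w$, and so for every $w$. Also, an
eigenvector of $S_X$ in $\ker A_X^*$ would give a real zero of $D_X$. Thus Lemma
\ref{lem:closed} applies.

After a further restriction, $\tau=\nabla u$ for a function $u$ on $N$. By
\eqref{basic} (cf.\ \cite{On,AO}),
\begin{equation}\label{grad}
\tau_2=\nabla Q+2\Ric^N\nabla u,\qquad Q=\Delta_Nu+\tfrac12|\nabla u|^2 .
\end{equation}
Put $v=e^{2u}$. By \eqref{D}, $v(\exp_orw)=v(o)D_w(r)$.

\smallskip
\noindent\textbf{Claim.} \emph{If a function $\mu$ on $N$ satisfies
$\mu'''+4\mu'=0$ along the geodesics with initial vectors in $\cU$, then $\mu$ is
locally constant.}

\smallskip
Indeed, $\nabla^3\mu(X,X,X)=-4|X|^2d\mu(X)$ holds on an open cone in each tangent
space, and hence for all $X$. Taking the Laplacian in $X$ gives
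\[
3\nabla\Delta_N\mu+2\Ric^N\nabla\mu=-4(n+2)\nabla\mu .
\]
Together with \eqref{grad}, this yields
\begin{equation}\label{mu}
0=\tau_2\mu=h(\nabla Q,\nabla\mu)-3\tau(\Delta_N\mu)-4(n+2)\tau\mu .
\end{equation}
In polar coordinates $\mu=\mu_0z^{-1}+\mu_1+\bar\mu_0z$, with coefficients
depending on $w$. By \eqref{exp}, $Q$ is a constant plus $O(z)$, so
$h(\nabla Q,\nabla\mu)$ is regular. Also by \eqref{exp},
\[
\tau\mu=-2a\mu_0z^{-1}+O(1),\qquad
\Delta_N\mu=-(4+2\Lambda)\mu_0z^{-1}+O(1).
\]
The coefficient of $z^{-1}$ in \eqref{mu} is therefore $-4a(n-1+3p)\mu_0$. Thus
$\mu_0=0$, which proves the claim.

If $a=1$, the claim applies to $\mu=v$. If $a=2$ and $z^2D_X$ has two double
roots, it applies to $\mu=\sqrt v$. Both cases contradict $\tau\ne0$. It remains
to consider $a=2$ with four simple roots.

We show that $|\nabla v|^2=h^{-1}(dv,dv)$ vanishes at each of these roots. Let
$r_0(w)$ be one of them. As $r_0$ is not real, $R$ is invertible there. So
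$\Delta_M$ and $K=h^{-1}$ have no pole at $r_0$, and $\det K$ has a simple zero.
Expanding at $r_0$ in powers of $v$, we can write
\[
h=v^{-1}\alpha\otimes\alpha+O(1)
\]
for a nonvanishing complex $1$-form $\alpha$. From $Kh=I$ we get $K\alpha=O(v)$
and $K(\alpha,\alpha)=v+O(v^2)$. Hence $(\mathcal L_YK)(\alpha,\alpha)=Yv+O(v)$
for every vector field $Y$ without a pole. The Hessian of $f$, with both indices
raised, is $-\frac12\mathcal L_{\nabla f}K$. Therefore
\[
\langle\nabla^2r,\nabla^2v\rangle=\tfrac14v_r|\nabla v|^2v^{-2}+O(v^{-1}),
\qquad \nabla^2r(\nabla v,\nabla v)=O(1).
\]
We also have
\[
\tau=\frac{\nabla v}{2v},\qquad \Delta_Nr=-\frac{v_r}{2v}+O(1),\qquad
E=\frac{\nabla^2v}{v}-\frac{3\,dv\otimes dv}{4v^2}.
\]
Substituting into the three terms of \eqref{tau2}, we obtain
\[
0=\tau_2r=\Bigl(1-\frac14-\frac14\Bigr)\frac{v_r|\nabla v|^2}{v^3}+O(v^{-2}).
\]
Since $v_r\ne0$ at $r_0$, it follows that $|\nabla v|^2=0$ there.

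Now consider the function
\[
\mu=\frac{|\nabla v|^2}{v}+16v
\]
along a geodesic $\gamma$ with initial vector in $\cU$. It is rational in $z$. By
what we have just shown, it has no pole at a nonreal value of $r$. It has no pole
at $z=1$, since it is smooth at $\gamma(0)$. Suppose that it had another real pole
$r_0$. Applying \eqref{h} at the point $\gamma(t)$, we would get
$\det R_{\dot\gamma(t)}(r_0-t)=0$ for all small $t$. Lemma \ref{lem:riccati}, on
an interval where the kernel has minimal dimension, would then give a real zero of
$D$, which is excluded.

At $z=0$, the function $v$ has a double pole and $\epsilon^2=-1$, so \eqref{kappa}
gives $|\nabla v|^2+16v^2=O(z^{-3})$. Hence $\mu$ has at most a simple pole at
$z=0$. The same holds at $z=\infty$, because $\mu$ is real on $|z|=1$. Thus $\mu$
is a linear combination of $z^{-1},1,z$, and the claim shows that $\mu$ is
constant.

Since $\nabla v\neq0$, we have $0<16v<\mu$. Write $16v=\mu\sin^22\rho$. Then
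$|\nabla\rho|=1$, and $u=\log\sin2\rho$ up to a constant. A gradient line $\gamma$
of $\rho$ in $M$ is a horizontal geodesic, which we parametrize by $\rho$. The
level sets of $\rho$ are parallel hypersurfaces of $\mathbb S^m$, so
$\Delta_M\rho=\sum_{i=1}^{m-1}\cot(\rho-\rho_i)$ along $\gamma$, with real
constants $\rho_i$. Continuing analytically to $\rho=0$, we find an integer $j$
such that
\[
Q=u''+u'\Delta_M\rho-\tfrac12(u')^2
=\bigl(j-\tfrac32\bigr)\rho^{-2}+O(\rho^{-1}).
\]
In particular, $Q'$ has a pole of order three. On the other hand, \eqref{grad} and
O'Neill's curvature formula give
\[
Q'=-2u'\bigl(n-1+3|A_{\dot\gamma}|^2\bigr).
\]
Here $|A_{\dot\gamma}|$ is the speed of the curve $\cV_{\gamma(\rho)}$ in the
Grassmannian. This curve is spanned by the analytic fields \eqref{hol}, so it
extends analytically to all real $\rho$. Hence $Q'$ has at most a simple pole at
$\rho=0$, a contradiction.
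\end{proof}

These lemmas give the main theorem.

\begin{theorem}[Theorem \ref{main} (restated)]
Let $n\ge2$ and $k\ge1$, and let $\phi:(M^{n+k}(c),g)\to(N^n,h)$ be a Riemannian
submersion. If $c<0$, then $\phi$ is not biharmonic. If $c>0$ and $k\le4$, then
$\phi$ is biharmonic if and only if it is harmonic.
\end{theorem}

\begin{proof}
If $c<0$, then $\cU$ is nonempty by Lemma \ref{lem:inv}, and $a=k$. So Lemma
\ref{lem:inf} shows that $\phi$ is not biharmonic.

Let $c>0$ and $k\le4$, and suppose that $\phi$ is proper biharmonic. Restrict it
to a small open set on which $\tau\ne0$. Lemma \ref{lem:a3} gives $a\ge3$, so
$p=k-a\le1$. By Lemma \ref{lem:inf}, $p=1$ and $k=n+3\ge5$, a contradiction. The
converse holds because harmonic maps are biharmonic.
\end{proof}

\begin{remark}
For $c<0$, \eqref{p0} also shows that $\tau_2=\lambda\tau$, with $\lambda$
constant, is possible only for $\lambda=2(n-1)c$. This extends the corresponding
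result of \cite{MS2} from $k=1$ to all $k$. Examples with this value of $\lambda$
are given in \cite{MS2} for every $k$.
\end{remark}

\section{Proper Biharmonic Examples in Spheres}

The examples are compositions of the orbit map of an adjoint action with a Hopf
fibration. They satisfy the relation $k=n+3$ of Lemma \ref{lem:inf}.

\begin{proof}[Proof of Theorem \ref{examples}]
For $l=2,3,4,6$, let $\mathfrak g$ be
$\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, $\mathfrak{su}(3)$, $\mathfrak{sp}(2)$,
$\mathfrak g_2$, respectively, with an invariant inner product. It has rank two,
$l$ positive roots, and dimension $2l+2$. Identify a Cartan subalgebra
isometrically with $\mathbb C$, so that a Weyl chamber is
$\{0<\arg\zeta_1<\pi/l\}$. The product of the positive roots is then a constant
multiple of
\[
W=\operatorname{Im}\zeta_1^{\,l}.
\]

Send a regular element of $\mathfrak g$ to the point $\zeta_1$ where its adjoint
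orbit meets the chamber, and take the product with the identity of
$\mathbb C^{l-1}$. Restricting to unit spheres gives a Riemannian submersion $\pi$
from an open subset of $\mathbb S^{4l-1}\subset\mathfrak g\oplus\mathbb C^{l-1}$
onto an open subset of $\mathbb S^{2l-1}\subset\mathbb C^l$. Its fibers are
adjoint orbits. By Weyl's integration formula their volume is proportional to
$W^2$, so $\tau(\pi)=2\nabla W/W$.

Let $\psi:\mathbb S^{2l-1}\to\mathbb{CP}^{l-1}$ be the Hopf fibration, where the
base has holomorphic sectional curvature $4$. Put $\phi=\psi\circ\pi$ and
$\sigma=d\psi(\nabla W)$. Since $\psi$ is harmonic, $\tau(\phi)=2\sigma/W$. On
sections pulled back by $\pi$, we have
$\Delta^\phi=\Delta^\psi+\nabla^\psi_{\tau(\pi)}$. Hence
\[
\tau_2(\phi)=\frac2W\Bigl(\Delta^\psi\sigma+\Ric^N\sigma
-\frac{\Delta W}{W}\,\sigma\Bigr).
\]
The Weitzenb\"ock formula for the harmonic Riemannian submersion $\psi$ reads
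\[
\Delta^\psi d\psi=(2l-2)\,d\psi-\Ric^N\circ\,d\psi .
\]
Moreover, $\Delta\nabla W=\nabla\Delta W+(2l-2)\nabla W$, and $\Delta W/W$ is
constant because $W$ is a spherical harmonic. Therefore
\begin{equation}\label{ex}
\tau_2(\phi)=\frac4W\Bigl(2(l-1)\sigma+\langle\nabla d\psi,\nabla^2W\rangle\Bigr).
\end{equation}

Let $\xi(\zeta)=i\zeta$ be the Hopf field, and let $Y$ be horizontal for $\psi$.
The only nonzero components of $\nabla d\psi$ are
$\nabla d\psi(\xi,Y)=-d\psi(iY)$. Since $\zeta_1^{\,l}$ is holomorphic and
homogeneous of degree $l$, we have $Y(\xi W)=l\,dW(iY)$. Thus
\[
\nabla^2W(\xi,Y)=Y(\xi W)-dW(iY)=(l-1)\,dW(iY).
\]
Summing over a horizontal orthonormal basis $\{Y_j\}$, we obtain
\[
\langle\nabla d\psi,\nabla^2W\rangle
=-2(l-1)\sum_jdW(iY_j)\,d\psi(iY_j)=-2(l-1)\sigma .
\]
So $\tau_2(\phi)=0$ by \eqref{ex}.

Finally, $|\sigma|^2=l^2|\zeta_1|^{2l-2}(1-|\zeta_1|^2)$. Hence
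\[
|\tau(\phi)|=\frac{2l\sqrt{1-|\zeta_1|^2}}{|\zeta_1|\sin(l\arg\zeta_1)},
\]
which is not constant. The fibers have dimension $(4l-1)-(2l-2)=2l+1$. For $l=2$
we have $\mathfrak g=\mathbb R^3\oplus\mathbb R^3$ and $\zeta_1=|x|+i|y|$, which
gives the stated formula.
\end{proof}

\end{document}
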